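\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\underline{\mathrm{ord}}\,}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Etop}{\mathscr E_{\mathrm{top}}}

\title[Highly irregular orbits for smooth maps]{Highly irregular orbits for smooth maps: Lyapunov exponents, large intersections and emergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakano and Zelerowicz proved that, in a mixing subshift of finite type, the points with high pointwise emergence have full Hausdorff dimension and a large intersection property. We prove a counterpart for every $C^\infty$ map of a compact manifold, without hyperbolicity or specification. The points that have either stretched exponential pointwise emergence or no positive Lyapunov exponent always form a set of full Hausdorff dimension. Thus, if the exponent is positive outside a set of smaller dimension, then high emergence has full dimension. In that case the set of ergodic measures has stretched exponential size as well. We obtain these conclusions, together with the large intersection property, for all smooth partially hyperbolic attractors, robustly transitive diffeomorphisms and exponentially mixing volume preserving maps.
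\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of positive dimension, possibly with boundary, and let $f:M\to M$ be a $C^\infty$ map, not necessarily invertible. We give the space $\mathcal P(M)$ of Borel probability measures the first Wasserstein metric
\[
d(\mu,\nu)=\sup\Big\{\int g\,d\mu-\int g\,d\nu \;\Big|\; g:M\to\mathbb R\text{ is $1$-Lipschitz}\Big\}.
\]
For $x\in M$, write $\mathcal A_x$ for the set of accumulation points of the empirical measures
\[
\delta_x^n=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)},\qquad n\ge1 .
\]
The point $x$ is \emph{irregular}, or \emph{historic}, if $\mathcal A_x$ has more than one element.

No invariant measure sees the irregular points, but in dimension theory they are often as numerous as possible. Pesin and Pitskel' \cite{PP} discovered this for the full shift. Barreira and Schmeling \cite{BS} extended it to mixing subshifts of finite type, conformal repellers and surface horseshoes, and F\"arm and Persson \cite{FP} added a large intersection property in the sense of Falconer \cite{Fa}. For entropy and pressure under specification, see \cite{CKS,Th}. Barrientos, Nakano, Raibekas and Rold\'an \cite{BNRR} treated a range of non-hyperbolic examples, mostly by finding large horseshoes in them.

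Berger \cite{Be17} proposed to measure the statistical complexity of a system by the number of measures needed to describe it with precision $\epsilon$. We use two versions of this idea. The \emph{pointwise emergence} $\mathscr E_x(\epsilon)$ of Kiriki, Nakano and Soma \cite{KNS} is the least number of closed $\epsilon$-balls of $\mathcal P(M)$ that cover $\mathcal A_x$. The \emph{topological emergence} $\Etop(\epsilon)$ of Berger and Bochi \cite{BB} is the least number that cover the set of ergodic measures. Such a function $\mathscr E$ is called \emph{high} if it has no polynomial bound in $1/\epsilon$. A much stronger property is the positivity of its \emph{lower order}
\[
\ord\mathscr E=\liminf_{\epsilon\to0}\frac{\log\log\mathscr E(\epsilon)}{-\log\epsilon},
\]
which we take to be $0$ if $\mathscr E\equiv1$.

Nakano and Zelerowicz \cite{NZ} showed that, for mixing subshifts of finite type, the points with high pointwise emergence have full entropy, pressure and dimension, and contain sets with large intersections. Ji, Chen and Lin \cite{JCL} considered subshifts with a non-uniform structure. Zelerowicz \cite{Ze} considered diffeomorphisms with a hyperbolic measure, and obtained full dimension in the SRB case. The survey \cite{Be26} gives further references.

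These results start from a known supply of invariant measures and a way of gluing their typical orbits. A general smooth map comes with neither, and positive entropy is no substitute. Indeed, Lin and Tian \cite{LT} constructed $C^\infty$ diffeomorphisms whose only ergodic measures are one measure of positive entropy and Dirac masses. It is therefore natural to ask which feature of a chaotic smooth map produces highly irregular orbits. We show that a positive Lyapunov exponent is enough, provided it is present outside a set of smaller dimension. Put
\[
\overline\lambda(x)=\limsup_{n\to\infty}\frac1n\log\|Df^n(x)\|
\]
and
\[
E=\{x\in M\mid \ord\mathscr E_x\ge1\},\qquad Z=\{x\in M\mid\overline\lambda(x)\le0\}.
\]
Every point of $E$ is irregular and has high emergence. Our main result makes no dynamical assumption.

\begin{thm}\label{thm:main}
For every $C^\infty$ map $f:M\to M$ and every non-empty open set $U\subset M$,
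\[
\dim_H\big((E\cup Z)\cap U\big)=\dim M .
\]
If $\dim_H(Z\cap U)<\dim M$, then
\[
\dim_H(E\cap U)=\dim M\qquad\text{and}\qquad\ord\Etop\ge1 .
\]
\end{thm}

In the following cases we also obtain large intersections. The class $\mathcal G^s(U)$ is the local version of Falconer's class, recalled in Section \ref{s:classes}. It is closed under countable intersections, and its members have Hausdorff dimension at least $s$.

\begin{thm}\label{thm:app}
Let $f:M\to M$ be a $C^\infty$ map and $U\subset M$ a non-empty open set. Assume one of the following.
\begin{enumerate}
\item[(a)] The map $f$ is a diffeomorphism, and all orbits starting in $U$ converge to a compact invariant set $\Lambda$ with a dominated splitting $T_\Lambda M=F_1\oplus F_2$ whose dominating bundle $F_2$ is uniformly volume expanded.
\item[(b)] There are $\chi,\gamma>0$ such that, for all large $n$,
\[
\mathrm{Leb}\{x\in U\mid\|Df^n(x)\|\le e^{\chi n}\}\le e^{-\gamma n}.
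\]
\item[(c)] The map $f$ preserves a smooth volume and is exponentially mixing for $C^l$ observables, for some $l\in\mathbb N$.
\end{enumerate}
Then $E$ contains a set of class $\mathcal G^s(U)$ for every $0<s<\dim M$. In particular $\dim_H(E\cap U)=\dim M$. Moreover, $\ord\Etop\ge1$.
\end{thm}

Case (a) contains every attractor with a uniformly expanded dominating bundle, whatever the dimension and the behaviour of the center. It contains every $C^\infty$ diffeomorphism that is $C^1$-robustly transitive, since these are volume hyperbolic \cite{BDP}. It also contains the time-one maps of singular hyperbolic attractors, such as geometric Lorenz attractors \cite{MPP}. As far as we know, even the full dimension of the irregular set is new for general partially hyperbolic or robustly transitive diffeomorphisms. By the intersection property, countably many maps that satisfy Theorem \ref{thm:app} on the same $U$ share a set of full dimension of points with high emergence.

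Our proof does not glue orbits. It steers a single orbit by choosing an arbitrarily small proportion of the binary digits of its initial point. If the exponent is positive, then along a sequence of scales most digits offer an opportunity: some iterate of the current dyadic cube has bounded derivatives and a definite size. This image is connected, so $O(\log(1/\epsilon))$ further digits prescribe one coordinate of the iterate with precision $\epsilon$. In this way the orbit can be made to visit any one of a huge family of sparse targets with abnormally high frequency. A counting argument shows that few measures cannot account for all these visits.

The abundance of opportunities (Lemma \ref{lem:key}) is an elementary dyadic variant of Burguet's positive density of geometric times \cite{Bu}, and rests on Yomdin's rescaling idea \cite{Yo}. The use of games to bound Hausdorff dimension goes back to Schmidt \cite{Sch}; see also \cite{DFSU}. The final count is of the same kind as those in \cite{BB}.

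\begin{remark}
Theorem \ref{thm:main} also restricts maps with few invariant measures. If a $C^\infty$ map is uniquely ergodic, or has only polynomial topological emergence, then $Z$ has full Hausdorff dimension in every open set, whatever the entropy of the map. By Theorem \ref{thm:general}, a similar statement holds along every smooth curve.
\end{remark}

\begin{remark}
The order $1$ is optimal in every dimension. For the product of the doubling map and a north--south map of a sphere, $Z$ is empty and all invariant measures live on two circles. Hence all emergences have order at most $1$ \cite{BB}. The doubling map also shows that Hausdorff dimension cannot be replaced by Lebesgue measure. In particular, our results do not address Berger's conjecture on the typicality of high emergence with respect to Lebesgue measure. Unlike \cite{NZ}, we make no claim about the entropy or pressure of $E$.
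\end{remark}

\subsection{Structure of the paper}
Section \ref{s:dyadic} sets up dyadic cubes, their escape times and a game on digits. In Section \ref{s:classes} we state two results on this game (Theorems \ref{thm:class} and \ref{thm:central}) and prove the emergence estimate. From these we derive the general form of our result (Theorem \ref{thm:general}), and then Theorem \ref{thm:main}. Section \ref{s:app} contains the proof of Theorem \ref{thm:app}. Theorems \ref{thm:class} and \ref{thm:central} are proved in Sections \ref{s:class} and \ref{s:central}.

\section{Dyadic structure}\label{s:dyadic}

Our statements are unchanged when the metric is replaced by a bi-Lipschitz equivalent one. We therefore fix a smooth embedding $M\subset\mathbb R^N$ and use the Euclidean distance. We extend $f$ to a compactly supported smooth map of $\mathbb R^N$.

\subsection{Escape times}
Let $I=[0,1]^k$, where $1\le k\le\dim M$. A \emph{$k$-cell} is a $C^\infty$ embedding $\sigma:I\to M$. The upper Lyapunov exponent along $\sigma$ is
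\[
\lambda_\sigma(y)=\limsup_{n\to\infty}\frac1n\log\|D(f^n\circ\sigma)(y)\|,\qquad y\in I .
\]
If $k=\dim M$, then $\lambda_\sigma=\overline\lambda\circ\sigma$.

Dyadic cubes are closed. A cube $Q$ of \emph{generation} $q$ has side $|Q|=2^{-q}$ and has $2^k$ \emph{children}. A \emph{branch} is a sequence $(Q_q)_{q\ge0}$ in which $Q_0=I$ and $Q_{q+1}$ is a child of $Q_q$. Its \emph{limit} is the unique point of $\bigcap_qQ_q$. For a dyadic cube $Q\subset I$, let $\iota_Q:I\to Q$ be the homothety with ratio $|Q|$, and put
\[
\phi_{Q,n}=f^n\circ\sigma\circ\iota_Q,\qquad
\tau(Q)=\inf\Big\{n\ge0\;\Big|\;\sup_I\|D\phi_{Q,n}\|>1\Big\},
\]
with $\inf\emptyset=\infty$. Given $C\ge1$, a branch is \emph{$C$-fast} if $\tau(Q_q)\le Cq$ for infinitely many $q$. The \emph{slow set} $S_C(\sigma)\subset I$ consists of the limits of the branches that are not $C$-fast.

\begin{lem}\label{lem:slow}
$S_C(\sigma)\subset\{\lambda_\sigma\le1/C\}$.
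\end{lem}

\begin{proof}
Let $(Q_q)$ be a branch whose limit $y$ satisfies $\lambda_\sigma(y)>1/C$. There are arbitrarily large $n$ with $\|D(f^n\circ\sigma)(y)\|>e^{n/C}$. For $q=\lceil n/C\rceil$ and $n$ large we have $2^q\le e^{n/C}$. Hence $\sup_I\|D\phi_{Q_q,n}\|>1$ and $\tau(Q_q)\le n\le Cq$. So the branch is $C$-fast.
\end{proof}

\subsection{The digit game}
A \emph{schedule} is a set $R$ of non-negative integers that has a positive natural density and for which $\{q\in R\mid q+1\notin R\}$ has density zero. For every $h\ge1$, the set
\begin{equation}\label{eq:Rh}
R^{(h)}=\{q\mid q,q+1,\dots,q+h-1\in R\}
\end{equation}
then has the same density as $R$. For example, the integers $j\ge1$ for which $\lfloor\sqrt j\rfloor$ lies in a given residue class modulo $p$ form a schedule of density $1/p$.

In the \emph{$R$-game}, two players build a branch. The child $Q_{q+1}$ of $Q_q$ is chosen by Alice if $q\in R$, and by Bob otherwise. Both know all earlier moves.

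\section{Large intersection classes}\label{s:classes}

\begin{dfn}
A set $F\subset I$ is \emph{$R$-winning} if Alice has a strategy in the $R$-game that puts the limit in $F$, whatever Bob does. It is \emph{winning} if it is $R$-winning for every schedule $R$.
\end{dfn}

We will compare this notion with Falconer's classes $\mathcal G^s(\mathbb R^k)$, $0<s\le k$, about which we use the following facts \cite{Fa}. They are classes of $G_\delta$ sets, they decrease as $s$ increases, and they are closed under countable intersections. A member of $\mathcal G^s(\mathbb R^k)$ has Hausdorff dimension at least $s$ in every non-empty open set. A $G_\delta$ set $F$ belongs to $\mathcal G^s(\mathbb R^k)$ if there is $c>0$ such that
\begin{equation}\label{eq:falconer}
\mathcal H^s_\infty(F\cap Q)\ge c|Q|^s\quad\text{for all dyadic cubes }Q\subset\mathbb R^k,
\end{equation}
where $\mathcal H^s_\infty$ is the Hausdorff content.

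For a $G_\delta$ set $F\subset I$, we write $F\in\mathcal G^s(I)$ if $F\cup(\mathbb R^k\setminus(0,1)^k)\in\mathcal G^s(\mathbb R^k)$. For a $G_\delta$ set $G\subset M$ and an open set $U\subset M$, we write $G\in\mathcal G^s(U)$ if $\sigma^{-1}(G)\in\mathcal G^s(I)$ for every cell $\sigma$ of dimension $\dim M$ with image in $U$.

\begin{thm}\label{thm:class}
The following statements hold.
\begin{enumerate}
\item A countable intersection of winning sets is winning.
\item A winning set has Hausdorff dimension $k$.
\item Let $s>0$, and let $p$ be a positive integer with $k(1-2/p)\ge s$. Let $F\subset I$ be a $G_\delta$ set and let $S\subset I$ satisfy $\dim_HS<s$. If $F\cup S$ is $R$-winning for every schedule $R$ of density $1/p$, then $F\in\mathcal G^s(I)$.
\end{enumerate}
\end{thm}

We next define the sets into which orbits will be steered. They play the role of the saturated sets of \cite{NZ}, but are described by targets rather than by measures. Fix $\ell,\vartheta\in(0,1]$ and $b_0\in\mathbb N$. For $1\le a\le N$, consider the $(1/\ell)$-Lipschitz map
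\[
\psi_a:M\to\mathbb R/\mathbb Z,\qquad\psi_a(x)=x_a/\ell\bmod1 ,
\]
where $x_a$ is the $a$-th coordinate of $x$. To each integer $b\ge b_0$ we attach the numbers
\begin{equation}\label{eq:param}
K=2^b,\qquad P=b^3,\qquad\theta=\vartheta/b,\qquad T=\lceil4K/\theta\rceil .
\end{equation}
Partition $\mathbb R/\mathbb Z$ into $KP$ half-open arcs of equal length. Label them $J_{g,j}$, with $g\in\mathbb Z/K\mathbb Z$ and $1\le j\le P$, and let $J'_{g,j}$ be the open middle third of $J_{g,j}$. A \emph{pattern of level $b$} is a map $A:\mathbb Z/K\mathbb Z\to\{1,\dots,P\}$. The open set
\[
W(b,A,a)=\bigcap_{g}\ \bigcup_{0\le n<T}(\psi_a\circ f^n)^{-1}\big(J'_{g,A(g)}\big)
\]
consists of the points that visit all $K$ targets of the pattern within time $T$. Finally, put
\[
G(\ell,\vartheta,b_0)=\bigcap_{b\ge b_0}\ \bigcap_{A}\ \bigcap_{i\ge1}\ \bigcup_{n\ge i}\ \bigcup_{a=1}^N\big\{x\in M\mid\delta_x^n(W(b,A,a))>\theta/4\big\},
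\]
where $A$ ranges over the patterns of level $b$. The sets in braces are open, so $G(\ell,\vartheta,b_0)$ is a $G_\delta$ set. The next theorem is the heart of the paper.

\begin{thm}\label{thm:central}
Let $1\le k\le\dim M$, $C\ge1$ and $0<\eta\le1$. There are $\ell,\vartheta,b_0$ such that, for every $k$-cell $\sigma$ and every schedule $R$ of density $\eta$, the set
\[
\sigma^{-1}\big(G(\ell,\vartheta,b_0)\big)\cup S_C(\sigma)
\]
is $R$-winning.
\end{thm}

The link with emergence is the following estimate, proved at the end of this section.

\begin{prop}\label{prop:emergence}
Given $\ell,\vartheta,b_0$, there is $c>0$ such that, for every $x\in G(\ell,\vartheta,b_0)$ and all small $\epsilon>0$,
\[
\min\{\mathscr E_x(\epsilon),\Etop(\epsilon)\}\ge\exp\big(c\,\epsilon^{-1}|\log\epsilon|^{-5}\big).
\]
In particular $G(\ell,\vartheta,b_0)\subset E$, and this set is empty unless $\ord\Etop\ge1$.
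\end{prop}

Together these results give the general form of our theorem.

\begin{thm}\label{thm:general}
Let $f:M\to M$ be a $C^\infty$ map and $1\le k\le\dim M$.
\begin{enumerate}
\item For every $k$-cell $\sigma$, the set $\sigma^{-1}(E)\cup\{\lambda_\sigma\le0\}$ is winning.
\item If $\ord\Etop<1$, then $\{\lambda_\sigma\le0\}$ is winning for every $k$-cell $\sigma$.
\item Let $C\ge1$ and $0<s<k$. There is a $G_\delta$ set $G\subset E$ such that $\sigma^{-1}(G)\in\mathcal G^s(I)$ for every $k$-cell $\sigma$ with $\dim_HS_C(\sigma)<s$. If such a cell exists, then $\ord\Etop\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:central}, Proposition \ref{prop:emergence} and Lemma \ref{lem:slow}, the set $\sigma^{-1}(E)\cup\{\lambda_\sigma\le1/C\}$ is winning for every $C\in\mathbb N$. Intersecting over $C$ and using Theorem \ref{thm:class}(1) gives (1). If $\ord\Etop<1$, all the sets $G(\ell,\vartheta,b_0)$ are empty, and the same argument gives (2).

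For (3), choose $p$ with $k(1-2/p)\ge s$, and let $G$ be the set given by Theorem \ref{thm:central} for $\eta=1/p$. Apply Theorem \ref{thm:class}(3) with $F=\sigma^{-1}(G)$ and $S=S_C(\sigma)$. If a cell as in (3) exists, then $G\ne\emptyset$, and Proposition \ref{prop:emergence} gives $\ord\Etop\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a cell $\sigma$ of dimension $\dim M$ with image in $U$. It is bi-Lipschitz, and $\{\lambda_\sigma\le0\}=\sigma^{-1}(Z)$. The first assertion follows from Theorems \ref{thm:general}(1) and \ref{thm:class}(2). If $\dim_H(Z\cap U)<\dim M$, then the full dimension is carried by $E\cap U$. Also $\sigma^{-1}(Z)$ is not winning, so $\ord\Etop\ge1$ by Theorem \ref{thm:general}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:emergence}]
For $b\ge b_0$, put
\[
\beta=\frac{\theta^2}{20},\qquad\epsilon_b=\frac{\beta\ell}{13KP}=\frac{\vartheta^2\ell}{260}\,b^{-5}2^{-b}.
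\]
We consider only $b$ so large that $\beta P\ge30$.

Let $x\in G(\ell,\vartheta,b_0)$ and let $A$ be a pattern of level $b$. There is an index $a_A$ such that $W=W(b,A,a_A)$ satisfies $\delta_x^n(W)>\theta/4$ for infinitely many $n$. So some $\nu_A\in\mathcal A_x$ has $\nu_A(\overline W)\ge\theta/4$. For each $g$, the set $\overline W$ is covered by $T$ iterated preimages of $\psi_{a_A}^{-1}(\overline{J'_{g,A(g)}})$. Since $\nu_A$ is invariant and $T\le5K/\theta$, we get
\begin{equation}\label{eq:mass}
\nu_A\Big(\psi_{a_A}^{-1}\big(\overline{J'_{g,A(g)}}\big)\Big)\ge\frac\theta{4T}\ge\frac\beta K\qquad\text{for all }g .
\end{equation}
Some ergodic component of $\nu_A$ also gives mass at least $\theta/4$ to $\overline W$, and so it satisfies \eqref{eq:mass} too. We claim that any family $(\nu_A)$ of probability measures satisfying \eqref{eq:mass} needs at least $2^K/N$ closed balls of radius $\epsilon_b$ to be covered. This will bound both emergences.

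Fix $\mu\in\mathcal P(M)$ and an index $a$. Call an arc $J_{g,j}$ \emph{heavy} if $\mu(\psi_a^{-1}J_{g,j})>\beta/(2K)$. At most $2K/\beta$ arcs are heavy. Let $X(A)$ be the number of $g$ for which $J_{g,A(g)}$ is heavy.

Suppose that $a_A=a$ and $d(\mu,\nu_A)\le\epsilon_b$. Consider the $K-X(A)$ arcs $J_{g,A(g)}$ that are not heavy. There is a $3KP$-Lipschitz function $\omega:\mathbb R/\mathbb Z\to[0,1]$ that equals $1$ on their closed middle thirds and vanishes outside these arcs. By \eqref{eq:mass},
\[
(K-X(A))\frac\beta{2K}\le\int\omega\circ\psi_a\,d\nu_A-\int\omega\circ\psi_a\,d\mu\le\frac{3KP}\ell\,\epsilon_b<\frac\beta4 .
\]
Hence $X(A)>K/2$.

Now choose $A$ uniformly at random. Let $p_g$ be the proportion of heavy arcs among $J_{g,1},\dots,J_{g,P}$. The mean of the $p_g$ is at most $2/(\beta P)\le1/15$. By independence and the inequality of arithmetic and geometric means,
\[
\mathbb E\big[16^{X}\big]=\prod_g(1+15p_g)\le2^K .
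\]
Thus $\mathbb P(X>K/2)\le2^K/4^K=2^{-K}$. Summing over $a$, we see that the closed ball of radius $\epsilon_b$ about $\mu$ contains $\nu_A$ for a proportion at most $N2^{-K}$ of the patterns. This proves the claim.

Given a small $\epsilon$, choose $b$ with $\epsilon_{b+1}<\epsilon\le\epsilon_b$. Then $b=O(|\log\epsilon|)$, and $K=2^b\ge c'\epsilon^{-1}|\log\epsilon|^{-5}$ for a constant $c'>0$. Both emergences at scale $\epsilon$ are at least $2^K/N$, and the proposition follows.
\end{proof}

\section{Applications}\label{s:app}

We deduce Theorem \ref{thm:app} from two general conditions on a non-empty open set $U\subset M$.
\begin{enumerate}
\item[(C1)] There is $\chi>0$ such that $\dim_H\{x\in U\mid\overline\lambda(x)\le\chi\}<\dim M$.
\item[(C2)] There are $\delta>0$ and $C\ge1$ such that every ball $B\subset U$ of sufficiently small radius $\rho$ satisfies $\diam f^n(B)>\delta$ for some $n\le C\log(1/\rho)$.
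\end{enumerate}
Condition (C2) says that $f$ depends on initial conditions with exponential sensitivity.

\begin{lem}\label{lem:conditions}
Each of (C1) and (C2) implies the conclusions of Theorem \ref{thm:app}.
\end{lem}

\begin{proof}
Let $k=\dim M$. By Theorem \ref{thm:general}(3), applied with $s$ close to $k$, it suffices to find $C\ge1$ and $s_0<k$ such that $\dim_HS_C(\sigma)\le s_0$ for all $k$-cells $\sigma$ with image in $U$. Under (C1), this follows from Lemma \ref{lem:slow} with $C\ge1/\chi$.

Assume (C2), and fix $\sigma$ and a branch $(Q_q)$. The set $\sigma(Q_q)$ contains a ball of radius $c_\sigma2^{-q}$, with $c_\sigma>0$ independent of $q$. For large $q$ there is therefore $n\le C\log(2^q/c_\sigma)$ with $\diam\phi_{Q_q,n}(I)>\delta$. Hence $\sup_I\|D\phi_{Q_q,n}\|>\delta/\sqrt k$. Fix $q_1\in\mathbb N$ with $2^{q_1}\delta>\sqrt k$. Then $\sup_I\|D\phi_{Q_{q-q_1},n}\|>1$. Since $\log2<1$, we obtain $\tau(Q_{q-q_1})\le n\le C(q-q_1)$ for large $q$. So every branch is $C$-fast, and $S_C(\sigma)=\emptyset$.
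\end{proof}

\subsection{Volume expansion along a dominating bundle}
Assume (a), and let $m=\dim F_2$. Choose $n_0$ so that, over $\Lambda$, the derivative $Df^{n_0}$ halves the width of the cones around $F_2$ and expands the volume of $F_2$ by a factor greater than $2$. Take a sufficiently narrow cone field around $F_2$ and extend it continuously to a neighbourhood of $\Lambda$. On a smaller neighbourhood $V$, the derivative $Df^{n_0}$ still preserves this cone field, and at least doubles the volume of each $m$-plane in it.

For $x\in U$, there is $n$ such that the forward orbit of $x'=f^n(x)$ stays in $V$. Then $\|Df^{jn_0}(x')\|\ge2^{j/m}$ for all $j$. As $f$ is a diffeomorphism, $\overline\lambda(x)=\overline\lambda(x')\ge(\log2)/(mn_0)$. So (C1) holds, with an empty exceptional set.

\subsection{Exponential tails}
Assume (b). By the chain rule, there is $L_0>1$ such that $x\mapsto\|Df^n(x)\|$ is $L_0^n$-Lipschitz on $M$ for all $n\ge1$. Let $Y\subset U$ be compact, and put
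\[
Y_n=\{x\in Y\mid\|Df^n(x)\|\le e^{\chi n}-1\}.
\]
For large $n$, the $L_0^{-n}$-neighbourhood of $Y_n$ in $M$ has volume at most $e^{-\gamma n}$. So $Y_n$ is covered by $O(e^{-\gamma n}L_0^{n\dim M})$ balls of radius $L_0^{-n}$. Every $x\in Y$ with $\overline\lambda(x)\le\chi/2$ lies in $Y_n$ for all large $n$. Hence these points form a set of Hausdorff dimension at most $\max\{0,\dim M-\gamma/\log L_0\}$. Exhausting $U$ by compact sets gives (C1).

\subsection{Exponential mixing}
Assume (c). This means that the invariant normalized volume $\mu$ satisfies, for some $C_1,\gamma>0$ and all $g,g'\in C^l(M)$,
\[
\Big|\int g\cdot(g'\circ f^n)\,d\mu-\int g\,d\mu\int g'\,d\mu\Big|\le C_1e^{-\gamma n}\|g\|_{C^l}\|g'\|_{C^l}.
\]
Fix smooth non-negative functions $g_1,g_2$ with positive integrals and disjoint supports. Let $\delta>0$ be smaller than the distance between these supports. A ball $B$ of small radius $\rho$ supports a smooth function $g\ge0$ with $\|g\|_{C^l}=O(\rho^{-l})$ and $\int g\,d\mu\ge\rho^{\dim M+1}$. So $\int g\cdot(g_i\circ f^n)\,d\mu>0$ for $i=1,2$ and $n=\lfloor C\log(1/\rho)\rfloor$, if the constant $C$ is large enough. Then $f^n(B)$ meets both supports, and (C2) holds.

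By Lemma \ref{lem:conditions}, this completes the proof of Theorem \ref{thm:app}.

\section{Proof of Theorem \ref{thm:class}}\label{s:class}

We begin with (1). Let $F_1,F_2,\dots$ be winning sets, and let $R=\{r_1<r_2<\cdots\}$ be a schedule of density $\eta$. The sets
\[
B_i=\{j\ge1\mid\lfloor\sqrt j\rfloor\equiv2^{i-1}\bmod2^i\},\qquad i\ge1,
\]
partition the positive integers. So the sets $R_i=\{r_j\mid j\in B_i\}$ partition $R$, and $R_i$ has density $2^{-i}\eta$. If $r_j\in R_i$ and $r_j+1\notin R_i$, then $r_j+1\notin R$ or $j+1\notin B_i$. The numbers $r_j$ of either kind have density zero, so $R_i$ is a schedule.

At the steps in $R_i$, Alice follows her strategy for $F_i$ in the $R_i$-game, and treats all other moves as Bob's. The limit then lies in every $F_i$. This proves (1).

For the other two statements we use the following lemma. For $p\ge3$, let $R_*$ be the schedule of those $j\ge1$ for which $p$ divides $\lfloor\sqrt j\rfloor$.

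\begin{lem}\label{lem:frostman}
Let $0<s\le k(1-2/p)$. There is $c_1=c_1(k,p)$ with the following property. Let $Q\subset I$ be a dyadic cube of generation $q$, and let $F$ be $(q+R_*)$-winning. Then a compact subset of $F\cap Q$ carries a probability measure $\mu$ such that
\[
\mu(V)\le c_1\big(\diam V/|Q|\big)^s\quad\text{for all Borel sets }V .
\]
\end{lem}

\begin{proof}
Let Alice follow a winning strategy. Bob uses the first $q$ steps to reach $Q$, and afterwards chooses children independently and uniformly at random. The limit is a continuous function of Bob's choices. So its law $\mu$ is carried by a compact subset of $F\cap Q$.

There is $c_0=c_0(p)$ with $\#(R_*\cap[0,j))\le2j/p+c_0$ for all $j$. A given cube of generation $q+j$ thus belongs to the branch with probability at most
\[
2^{-k(j-2j/p-c_0)}\le2^{kc_0}2^{-sj}.
\]
A set of diameter at most $2^{-q-j}$ meets at most $3^k$ cubes of that generation. This gives the estimate when $\diam V\le|Q|$, and otherwise the estimate is trivial.
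\end{proof}

By the mass distribution principle, a winning set has dimension at least $k(1-2/p)$ for every $p\ge3$. This proves (2).

For (3), apply Lemma \ref{lem:frostman} to $F\cup S$ and a dyadic cube $Q\subset I$. Since $\dim_HS<s$, the set $S$ is $\mu$-null, so $\mu(F\cap Q)=1$. Therefore $\mathcal H^s_\infty(F\cap Q)\ge|Q|^s/c_1$. Any dyadic cube of $\mathbb R^k$ that is not contained in $I$ has a child disjoint from $(0,1)^k$. Hence $F\cup(\mathbb R^k\setminus(0,1)^k)$ satisfies \eqref{eq:falconer}, and (3) follows. \qed

\section{Proof of Theorem \ref{thm:central}}\label{s:central}

Fix $k$, $C$ and $\eta$. Put $L=2+\sup_{\mathbb R^N}\|Df\|$, and choose integers $u$ and $r\ge2$ with
\begin{equation}\label{eq:ur}
u\ge4C/\eta,\qquad2^r\ge L^u .
\end{equation}
For a smooth map $\phi:I\to\mathbb R^N$ we use the seminorm
\[
\|\phi\|=\max_{1\le i\le r}\ \sup_I\|D^i\phi\| .
\]

\subsection{Preliminary lemmas}
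The first lemma says that an iteration costs a factor $L$, which does not depend on $r$. On the other hand, a subdivision gains a factor $2^r$, unless the image is large.

\begin{lem}\label{lem:calculus}
There are $\varrho\in(0,1/L]$ and $\kappa\in(0,1]$ such that the following hold for every smooth $\phi:I\to\mathbb R^N$ and every child $Q$ of $I$.
\begin{enumerate}
\item If $\|\phi\|\le\varrho$, then $\|f\circ\phi\|\le L\|\phi\|$.
\item $\|\phi\circ\iota_Q\|\le\|\phi\|/2$.
\item If $\diam\phi(I)\le\kappa\|\phi\|$, then $\|\phi\circ\iota_Q\|\le2^{-r}\|\phi\|$.
\end{enumerate}
\end{lem}

\begin{proof}
By Fa\`a di Bruno's formula, $D^i(f\circ\phi)$ is the sum of $Df(\phi)\,D^i\phi$ and of terms containing at least two derivatives of $\phi$ as factors. So there is $c_r\ge1$ such that, when $\|\phi\|\le1$,
\[
\|f\circ\phi\|\le(\sup\|Df\|+c_r\|\phi\|)\,\|\phi\| .
\]
This gives (1) with $\varrho=\min\{1/c_r,1/L\}$.

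Composition with $\iota_Q$ multiplies the $i$-th derivative by $2^{-i}$, which gives (2). For (3), it is then enough to find $\kappa$ such that $\diam\phi(I)\le\kappa\|\phi\|$ implies
\begin{equation}\label{eq:interp}
\max_{1\le i<r}\ \sup_I\|D^i\phi\|\le2^{-r}\|\phi\| .
\end{equation}
If there were no such $\kappa$, there would be maps $\phi_j$ violating \eqref{eq:interp}, with $\|\phi_j\|=1$, $\phi_j(0)=0$ and $\diam\phi_j(I)\to0$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^{r-1}$. Its limit is $0$, a contradiction.
\end{proof}

We can now choose the parameters of the theorem. Put
\begin{equation}\label{eq:choice}
\ell=\frac{\kappa\varrho}{\sqrt N},\qquad\vartheta=\frac\eta{8CN},
\end{equation}
and take $b_0$ so large that, for all $b\ge b_0$ and with the notation \eqref{eq:param},
\begin{equation}\label{eq:b0}
4^b\ge L,\qquad4^b>6\sqrt k\,KP/\ell .
\end{equation}
These choices do not depend on the cell or the schedule.

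From now on, fix a $k$-cell $\sigma$ and a schedule $R$ of density $\eta$. Define the stopping time
\[
t(Q)=\inf\{n\ge0\mid\|\phi_{Q,n}\|>\varrho\}.
\]
Since $\varrho\le1$, we have $t(Q)\le\tau(Q)$. By Lemma \ref{lem:calculus}(2), $t$ is non-decreasing along every branch, and there is $q_0$ such that $t(Q)\ge1$ for all cubes of generation at least $q_0$. If such a cube has $t(Q)<\infty$, then Lemma \ref{lem:calculus}(1) gives
\begin{equation}\label{eq:bounded}
\|\phi_{Q,n}\|\le L\varrho\le1\qquad\text{for }0\le n\le t(Q).
\end{equation}
We call $Q$ \emph{good} if it has generation at least $q_0$, the time $t(Q)$ is finite, and
\[
\diam\phi_{Q,t(Q)}(I)>\kappa\varrho .
\]
From a good cube one can reach any target.

\begin{lem}\label{lem:hit}
To each good cube $Q$ one can assign an index $a(Q)\in\{1,\dots,N\}$ with the following property. For every $b\ge b_0$ and every arc $J'_{g,j}$ of level $b$, there is a dyadic cube $Q'\subset Q$, exactly $2b$ generations below $Q$, such that
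\[
\psi_{a(Q)}\circ f^{t(Q)}\circ\sigma(Q')\subset J'_{g,j}\qquad\text{and}\qquad t(Q')>t(Q).
\]
\end{lem}

\begin{proof}
Let $\phi=\phi_{Q,t(Q)}$. Two points of $\phi(I)$ are more than $\kappa\varrho$ apart, so one of their coordinates, say the $a$-th, differs by more than $\ell$. Put $a(Q)=a$. As $I$ is connected, $\psi_a\circ\phi$ maps $I$ onto the whole circle.

Choose $z\in I$ mapped to the midpoint of $J'_{g,j}$, and let $Q'\subset Q$ be a cube $2b$ generations below $Q$ that contains $\iota_Q(z)$. By \eqref{eq:bounded}, $\phi$ is $1$-Lipschitz. So the image of $Q'$ under $\psi_a\circ f^{t(Q)}\circ\sigma$ lies within $\sqrt k\,4^{-b}/\ell$ of the midpoint. By \eqref{eq:b0}, this is less than $1/(6KP)$, which is half the length of $J'_{g,j}$.

Finally, $\|\phi_{Q',n}\|\le4^{-b}L\varrho\le\varrho$ for $n\le t(Q)$, by Lemma \ref{lem:calculus}(2), \eqref{eq:bounded} and \eqref{eq:b0}. Hence $t(Q')>t(Q)$.
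\end{proof}

\subsection{Key lemma}
The next lemma shows that good cubes are abundant. It holds for every branch, and so it survives any steering.

\begin{lem}\label{lem:key}
Let $(Q_j)$ be a branch and suppose that $t(Q_q)\le Cq$. Then at most $q_0+\eta q/4$ of the cubes $Q_0,\dots,Q_{q-1}$ are not good.
\end{lem}

\begin{proof}
Let $q_0\le j<q$ and suppose that $Q_j$ is not good. The time $t=t(Q_j)$ is at most $t(Q_q)$, so it is finite. Therefore
\[
\diam\phi_{Q_j,t}(I)\le\kappa\varrho\le\kappa\|\phi_{Q_j,t}\| .
\]
By Lemma \ref{lem:calculus}(3), \eqref{eq:bounded} and \eqref{eq:ur},
\[
\|\phi_{Q_{j+1},t}\|\le2^{-r}L\varrho\le L^{1-u}\varrho .
\]
Applying Lemma \ref{lem:calculus}(1) repeatedly gives
\[
\|\phi_{Q_{j+1},t+i}\|\le L^{1+i-u}\varrho\le\varrho\qquad\text{for }0\le i\le u-1 .
\]
We also have $\|\phi_{Q_{j+1},n}\|\le\varrho$ for $n<t$. Hence $t(Q_{j+1})\ge t(Q_j)+u$.

The stopping time never decreases along the branch. So the number of such $j$ is at most $t(Q_q)/u\le Cq/u\le\eta q/4$.
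\end{proof}

\subsection{Proof of Theorem \ref{thm:central}}
List the pairs $(b,A)$, where $b\ge b_0$ and $A$ is a pattern of level $b$, in a sequence in which each pair occurs infinitely often. Alice plays in consecutive stages. In stage $i$ she works on the $i$-th pair $(b,A)$, with the numbers $K$, $\theta$, $T$ of \eqref{eq:param} and with $h=2b$. She keeps counters $H_1,\dots,H_N$, which are set to $0$ when the stage begins.

Suppose that Alice is to move at the cube $Q_q$. If $Q_q$ is good and $q\in R^{(h)}$ (see \eqref{eq:Rh}), she makes a \emph{hit}, as follows. Let $a=a(Q_q)$, and let $g$ be the class of $H_a$ modulo $K$. She uses her next $h$ moves, which are consecutive, to reach the cube given by Lemma \ref{lem:hit} for the arc $J'_{g,A(g)}$. She then increases $H_a$ by one. We call $a$ the \emph{index} of the hit and $t(Q_q)$ its \emph{time}. At any other move of hers that is not part of a hit, she picks an arbitrary child.

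By Lemma \ref{lem:hit}, the times of successive hits increase strictly. The stage ends as soon as Alice completes a hit, of index $a$ and time $n-1$ say, after which
\begin{equation}\label{eq:stop}
H_a\ge\max\{\theta n,\,4K,\,i\}.
\end{equation}

Consider any play in which Alice follows this strategy. Let $y$ be its limit and put $x=\sigma(y)$.

\medskip
\noindent\emph{Step 1. If stage $i$ ends as in \eqref{eq:stop}, then $n\ge i$ and $\delta_x^n(W(b,A,a))\ge\theta/2$.}

Put $H=H_a$, and let $t_1<\dots<t_H=n-1$ be the times of the hits of index $a$ in this stage. Then $n\ge H\ge i$. The class $g$ runs cyclically through $\mathbb Z/K\mathbb Z$. So any $K$ consecutive points among the $\psi_a(f^{t_j}(x))$ visit all the arcs $J'_{g,A(g)}$. Consequently, $f^{t_j}(x)\in W(b,A,a)$ whenever
\[
1\le j\le H-K+1\qquad\text{and}\qquad t_{j+K-1}-t_j<T .
\]
The sum of the differences $t_{j+K-1}-t_j$ is at most $Kn$. So the number of those that are at least $T$ is at most $Kn/T\le\theta n/4\le H/4$. Since $K\le H/4$, there remain at least $H/2\ge\theta n/2$ times $t_j<n$ with $f^{t_j}(x)\in W(b,A,a)$.

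\medskip
\noindent\emph{Step 2. If the branch is $C$-fast, then every stage ends.}

Suppose that stage $i$ begins and never ends. Take a large $q$ with $t(Q_q)\le\tau(Q_q)\le Cq$. The set $R^{(h)}$ has density $\eta$. So, by Lemma \ref{lem:key}, at least $\eta q/2$ generations $j<q$ fall within this stage, belong to $R^{(h)}$, and have $Q_j$ good. At each of them, Alice either begins a hit or is in the course of one.

A hit occupies $h=2b$ generations. Hence at least $\eta q/(4b)$ hits of this stage begin before generation $q$, and their times are at most $t(Q_q)\le Cq$. At least $\eta q/(4bN)$ of them have a common index $a$. Let $n-1$ be the time of the last of these, so that $n\le2Cq$. After that hit, \eqref{eq:choice} gives
\[
H_a\ge\frac{\eta q}{4bN}=2Cq\,\theta\ge\theta n .
\]
For large $q$ we also have $H_a\ge\max\{4K,i\}$. So \eqref{eq:stop} holds and the stage ends, a contradiction.

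\medskip
If the branch is not $C$-fast, then $y\in S_C(\sigma)$. If it is $C$-fast, then all stages end. Each pair $(b,A)$ is treated in infinitely many stages, so Step 1 gives $x\in G(\ell,\vartheta,b_0)$. In both cases Alice wins. \qed

\begin{remark}
For given $C$ and $\eta$, the proof uses only the $r$ derivatives required by \eqref{eq:ur}. Infinite smoothness serves to let $\eta$ tend to $0$, which gives full dimension, and to let $C$ tend to infinity, which gives the threshold $0$ for the Lyapunov exponent.
\end{remark}

\end{document}
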